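\documentclass{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmnonum}{Theorem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HK}{{\mathcal H}(K)}
\newcommand{\CK}{{\mathcal C}(K)}
\newcommand{\F}{\mathcal F}
\newcommand{\Act}{\operatorname{Act}}

\title[Generic Monoid Actions on the Cantor Space]
{Generic Actions of Commutative Monoids and Their Free Products on the Cantor Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we determine all finitely generated commutative monoids whose
actions by continuous maps of the Cantor space contain a comeager conjugacy
class. The answer consists of two algebraic conditions, each of which can fail
for a monoid of linear growth. The classification extends to finite free
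products of such monoids and of finite monoids. In particular, for every $n$
there is a comeager set of $n$-tuples of continuous maps of the Cantor space
any two of which are simultaneously conjugate. The case $n=1$ is a theorem of
Bernardes and Darji. We describe the comeager class and derive dynamical
properties of its elements. Finally, we show that finite generation is
essential: every countable commutative monoid embeds in one which has a
comeager conjugacy class of actions.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be the Cantor space, $\CK$ the space of its continuous self-maps and
$\HK$ the group of its homeomorphisms. Kechris and Rosendal \cite{KR} proved
that $\HK$ has a comeager conjugacy class, and Akin, Glasner and Weiss
\cite{AGW} constructed a member of it. Bernardes and Darji \cite{BD}
characterized this class by means of digraphs called dumbbells. With balloons
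in place of dumbbells, they also found that the conjugation action of $\HK$ on
$\CK$ has a comeager orbit.

These results answer two instances of one question. For a countable monoid
$M$, let $\Act(M)\subset\CK^M$ be the Polish space of all monoid homomorphisms
$M\to\CK$. The group $\HK$ acts on it by conjugation, and we say that $M$
\emph{has a generic action} if some conjugacy class is comeager. Thus $\Z$ and
$\N=\{0,1,2,\ldots\}$ have generic actions. Which other monoids do?

For groups the property is known as the strong topological Rokhlin property.
Kwiatkowska \cite{Kw} established it for free groups of finite rank, and
Hochman \cite{Ho} showed that it fails for $\Z^d$, $d\ge2$. Doucha \cite{Do}
characterized it in terms of subshifts and proved it for finite free products
of finite and cyclic groups. Doucha, Melleray and Tsankov \cite{DMT} showed
that it fails for amenable groups which are not finitely generated, and
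Carrasco-Vargas \cite{CV} gave a general obstruction coming from
computability. For noninvertible maps we know of no result on this question
beyond the theorem of \cite{BD} on a single map.

We settle the question for any finite system of commuting maps subject to any
relations. Let $M$ be a commutative monoid with a finite generating set $S$.
A \emph{character} of $M$ is a homomorphism $\chi$ from $M$ to the additive
monoid $\Q\cup\{\infty\}$. We say that $M$ is \emph{balanced} if there are
positive rationals $v(s)$, $s\in S$, such that
$$
\frac{\chi(s)}{v(s)}=\frac{\chi(t)}{v(t)}
$$
whenever $\chi$ is a character, $s,t\in S$ and $0<\chi(s),\chi(t)<\infty$.
An element $u$ is \emph{$s$-free} if $u,su,s^2u,\ldots$ are distinct. Let
$E(s,u)$ be the graph whose vertices are the idempotents $e\in sM$ such that
$eu$ is $s$-free, two vertices being adjacent if their product is again a
vertex. We say that $M$ is \emph{unbranched} if $E(s,u)$ is connected or empty
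for all $s\in S$ and $u\in M$. Our main result is the following.

\begin{thmnonum}
A finitely generated commutative monoid has a generic action if and only if it
is balanced and unbranched. More generally, let $M=M_1*\cdots*M_n$, where each
$M_i$ is a finite monoid or a finitely generated commutative monoid. If all
the commutative factors are balanced and unbranched, then $M$ has a generic
action. Otherwise, every conjugacy class of $\Act(M)$ is meager.
\end{thmnonum}

In particular, the conjunction of the two conditions does not depend on $S$.
The theorem contains the existence results of \cite{KR}, \cite{BD}, \cite{Kw}
and \cite{Do} quoted above, as well as Hochman's result. It shows that
$\CK^m\times\HK^n$ has a comeager diagonal conjugacy class for all $m$ and
$n$. It also shows that $\N^2$ is the only commutative monoid on two
generators without a generic action. The case of groups might suggest that a
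copy of $\N^2$ is the only obstruction in general. This is false: on three
generators there are an unbalanced monoid and a balanced but branched monoid,
both of linear growth.

As in \cite{BD}, we describe the comeager class through partitions of small
mesh and read off its dynamics. Its members have the shadowing property and
are equicontinuous on a dense $G_\delta$ set. They are equicontinuous
everywhere exactly when no subsemigroup of $M$ is isomorphic to $\Z$.

We do not classify arbitrary countable monoids, and two of our results limit
what can be expected. Among all finitely presented monoids, the existence of a
generic action is undecidable. Among all countable commutative monoids, no
submonoid is an obstruction, since each of them embeds in one with a generic
action.

The paper is arranged in the following way. Section~2 contains the
approximation theorem, Theorem~\ref{approx}, which provides substitutes for
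balloons and dumbbells. Section~3 transfers the criterion of \cite{Do} and
\cite{DMT} to monoids. In Section~4 we show that our two conditions are
necessary. Section~5 completes the proof of the main theorem and gives the
applications. Section~6 treats monoids which are not finitely generated.

\section{Approximation Theorem}

All alphabets are finite. A monoid $M$ acts on $A^M$ by $(mx)(n)=x(nm)$. A
\emph{subshift} is a nonempty closed set $X\subset A^M$ with $mX\subset X$ for
all $m$. We write $O(x)$ for the closure of $Mx$. A map between alphabets is
applied to configurations letter by letter. For finite $F\subset M$, put
$$
X|_F=\{x|_F:x\in X\},\qquad
X^{[F]}=\{y\in A^M:(my)|_F\in X|_F\text{ for all }m\in M\}.
$$
We say that $X$ is of \emph{finite type} if $X=X^{[F]}$ for some finite $F$,
that is, if $X$ is defined by finitely many local rules.

A \emph{model} is a configuration $\xi$ such that $O(\xi)$ is of finite type
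and $\xi(m)\ne\xi(1)$ for all $m\neq1$. We call $\xi(1)$ its \emph{root
letter}. Note that $\xi$ is the only point of $O(\xi)$ which has the root
letter at $1$. A finitely generated monoid $M$ is \emph{tame} if for every
$x\in A^M$ and every finite $F\subset M$ there are a model $\xi\in B^M$ and a
map $\phi:B\to A$ such that $x'=\phi\xi$ satisfies
\begin{equation}\label{close}
x'|_F=x|_F\quad\text{and}\quad x'\in O(x)^{[F]}.
\end{equation}
A finite monoid is tame, since the identity map $M\to M$ is a model.

In the next four lemmas, $M$ is a balanced commutative monoid with finite
generating set $S$. We shall use the following elementary facts. Every ideal
of $M$ is finitely generated, by Dickson's lemma. A divisor of an $s$-free
element is $s$-free. Two idempotents which are divisible by the same
generators divide each other and hence are equal, so there are finitely many
idempotents. If $e\in sM$ is idempotent, then $g=se$ is a unit of the monoid
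$eM$, so $g^n$ is defined for all $n\in\Z$, with $g^0=e$. For $s,t\in M$,
consider the group
$$
\Lambda(s,t)=\{(a,b)\in\Z^2:s^{n+a}t^{n+b}=s^nt^n\text{ for all large }n\}.
$$
If it contains $(a,b)$ with $a,b\ge1$, then some power of $s^at^b$ is
idempotent.

\begin{lem}\label{powers}
We have $\Lambda(s,t)\neq0$ for all $s,t\in S$. Moreover, for all sufficiently
divisible positive integers $k$, the set $\Sigma=\{s^{k/v(s)}:s\in S\}$ has
the following properties.
\begin{itemize}
\item[(a)] If $\sigma,\tau\in\Sigma$, then $\sigma^2\tau=\sigma\tau^2$, or
$\sigma^2\tau=\sigma\tau$, or $\sigma\tau^2=\sigma\tau$, or $\sigma^p\tau^q$
is idempotent for some $p,q\ge1$.
\item[(b)] If $\sigma\in\Sigma$ and $m$ is not $\sigma$-free, then
$\sigma^2m=\sigma m$.
\end{itemize}
\end{lem}

\begin{proof}
Every homomorphism from a submonoid $N$ to $\Q$ extends to a character.
Indeed, the divisors of elements of $N$ form a submonoid $D$ whose complement
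is an ideal. If $nd=n'd$ with $n,n'\in N$ and $d\in D$, then $nn''=n'n''$ for
some $n''\in N$. So the universal group of $N$ embeds in that of $D$. We extend
to $D$ by the divisibility of $\Q$, and assign $\infty$ outside $D$. Taking
$N=\langle s,t\rangle$, we see that each vector of $\Q^2$ orthogonal to
$\Lambda=\Lambda(s,t)$ equals $(\chi(s),\chi(t))$ for some character. As $M$
is balanced, $(1,1)$ and $(1,2)$ cannot both occur. Hence $\Lambda\neq0$.

Let $\sigma,\tau$ be the powers of $s,t$ in $\Sigma$. If $\Lambda$ contains a
vector $(a,0)$, $(0,b)$ or $(a,b)$ with $a,b\ge1$, we get the second, third or
fourth alternative of (a), respectively. Otherwise it contains $(a,-b)$ with
$a,b\ge1$. A character with values $(b,a)$ gives $av(s)=bv(t)$. So
$\sigma=s^{ca}$ and $\tau=t^{cb}$ for a large integer $c$, and
$\sigma^2\tau=\sigma\tau^2$.

The elements which are not $s$-free form an ideal. For each of its finitely
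many generators $m$, the sequence $(s^nm)$ is eventually periodic. This gives
(b).
\end{proof}

A \emph{ray decomposition} is a partition of $M$ into a finite set $C$ and
finitely many \emph{rays}
$$
R_i=\{r_i(n):n\ge0\},\qquad r_i(n)=\sigma_i^nu_i,
$$
where the $\sigma_i$ belong to a set $\Sigma$ as above and $u_i$ is
$\sigma_i$-free. We may \emph{trim} a decomposition by moving initial segments
of the rays into $C$. We may also \emph{split} each ray into $p$ rays by
replacing the elements of $\Sigma$ with their $p$-th powers.

\begin{lem}\label{rays}
A ray decomposition exists. In any ray decomposition, for $\sigma\in\Sigma$
and $m\in M$, either $\sigma^nm$ is constant for $n\ge1$, or there are $j$ and
$d\in\Z$ such that $\sigma^nm=r_j(n+d)$ for all large $n$. In particular, this
applies to $tr_i(n)=\sigma_i^n(tu_i)$ for each $t\in M$.
\end{lem}

\begin{proof}
Suppose that two injective sequences $(\sigma^nu)$ and $(\tau^nw)$, with
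$\sigma,\tau\in\Sigma$, have infinitely many common terms. Take common terms
$m\in\tau M$ and $m'=\sigma^am=\tau^bm$ with $a,b\ge1$. Then $m'\in\sigma\tau
M$ is both $\sigma$-free and $\tau$-free, which excludes the second and third
alternatives of Lemma~\ref{powers}(a). The fourth is excluded because the
elements $(\sigma^p\tau^q)^{bn}m=\sigma^{(pb+qa)n}m$ are distinct. Hence
$\sigma m'=\tau m'$, and the two sequences coincide from $m'$ on. This and
Lemma~\ref{powers}(b) prove the second assertion.

Represent each element of $M$ by its least exponent vector in $\N^S$ for the
degree-lexicographic order. Any two generators satisfy a nontrivial relation,
so there is a constant which at most one coordinate of such a vector can
exceed. Thus $M$ is covered by finitely many sequences $(\sigma^nu)$ with
$\sigma\in\Sigma$. Those which are not injective have finite range. Among the
others keep one from each class of eventually coinciding sequences, and delete
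initial segments to make them disjoint.
\end{proof}

\begin{lem}\label{pump}
For every $x\in A^M$ and finite $F\subset M$, there are a ray decomposition
and a configuration $x'$ which is constant on each ray and satisfies
\eqref{close}.
\end{lem}

\begin{proof}
Start with any decomposition. Give $r_i(n)$ level $n$, and the elements of $C$
level $-1$. Choose $D$ so that for all $i$ and $t\in F$ the sequence
$(tr_i(n))_{n\ge D}$ is constant or has the form $(r_j(n+d))$ with $|d|\le D$.
Let $Q$ be the finite set formed by $F$, these constants, and the sets $Fm$
with $m$ of level $<D$. By the pigeonhole principle there are $N$ and $p>2D$
such that $N-D$ exceeds $D$ and all levels in $Q$, and
$$
x(r_i(n+p))=x(r_i(n))\quad\text{for all $i$ and }|n-N|\le D.
$$
Let $x'$ agree with $x$ below level $N-D+p$ and satisfy
$x'(r_i(n+p))=x'(r_i(n))$ for $n\ge N-D$. Then $x'=x$ up to level $N+D+p$. So
$(mx')|_F=(mx)|_F$ when $m$ has level at most $N+p$. For $n\ge N$, the
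configurations $r_i(n+p)x'$ and $r_i(n)x'$ agree on $F$. Hence \eqref{close}
holds. Finally, trim at level $N$ and split each ray into $p$ rays.
\end{proof}

To a ray decomposition we associate the configuration $\xi$ given by
$\xi(c)=c$ for $c\in C$ and $\xi(m)=i$ for $m\in R_i$. The next lemma is the
main step.

\begin{lem}\label{model}
If $M$ is also unbranched, then every ray decomposition can be trimmed so that
$\xi$ is a model.
\end{lem}

\begin{proof}
Put $E_i=E(\sigma_i,u_i)$. This graph is not changed by trimming. It is
connected or empty, since $E(s^k,u)=E(s,u)$. By trimming we arrange the
following, using Lemma~\ref{rays} for the last item.
\begin{itemize}
\item $1\in C$.
\item If $\sigma_jr_i(n)=r_i(n)$ for some $n$, then this holds for all $n$.
The same goes for the equation $\sigma_jr_i(n)=r_i(n+1)$.
\item For every idempotent $e$, each ray is contained in $eM$ or is disjoint
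from it.
\item For $e\in E_i$ and $g=\sigma_ie$, there is $n_0$ such that
$\{g^nu_i:n\ge n_0\}$ is a ray and $g^{n_0-1}u_i\in C$.
\end{itemize}

By Lemma~\ref{rays}, $X=O(\xi)$ consists of the points $m\xi$ and the limits
$\lim_nr_i(n)\xi$. We shall prove that for each $z\in X$ there is a finite $W$
such that
\begin{equation}\label{local}
y\in X^{[W]}\ \text{ and }\ y|_W=z|_W\quad\Longrightarrow\quad y\in X.
\end{equation}
This is enough. Finitely many of the cylinders $\{y:y|_W=z|_W\}$ cover $X$,
and the union $W'$ of the corresponding sets $W$ satisfies $X^{[W']}=X$.

All our sets $W$ will contain $1$, $\Sigma$ and the idempotents. Call a letter
$a$ \emph{$j$-stable} if $\sigma_j\xi^{-1}(a)\subset\xi^{-1}(a)$. By the
trimming, $\xi(m)$ is $j$-stable whenever $\sigma_jm=m$. Moreover, for every
$m$ the sequence $\xi(\sigma_j^nm)$ is eventually equal to a $j$-stable
letter. If $y\in X^{[W]}$, then each $my$ agrees on $W$ with some $m'\xi$.
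This has two consequences.
\begin{itemize}
\item[(A)] If $y(m)$ is $j$-stable, then $y(\sigma_j^nm)=y(m)$ for all $n$.
\item[(B)] If $e$ is idempotent and $y(m)\in\xi(eM)$, then
$y(\sigma_j^nm)\in\xi(eM)$ and $y(e\sigma_j^nm)=y(\sigma_j^nm)$ for all $n$.
\end{itemize}
Say that $R_j$ is \emph{settled} for $z$ if $z$ takes a $j$-stable value on
$R_j$. By (A), every $y$ as in \eqref{local} agrees with $z$ on all settled
rays, provided $W$ is large.

\smallskip
\noindent\emph{Step 1: $z=m\xi$.} All rays are settled, so $y=z$ for large
$W$. Applying this to the finitely many $m\in C$, we get a finite $W_0$ with
the following property.
\begin{itemize}
\item[(C)] If $y\in X^{[W_0]}$ and $y(m)=c\in C$, then $my=c\xi$.
\end{itemize}

For the rest of the proof, fix $i$ and write $\sigma=\sigma_i$, $u=u_i$,
$z_n=\sigma^nu\xi$ and $z=z_\infty=\lim z_n$.

\smallskip
\noindent\emph{Step 2: if $R_j$ is not settled for $z$, then
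$\sigma^p\sigma_j^q\in E_i$ for some $p,q\ge1$.}
Write $\tau=\sigma_j$ and $w=u_j$, so that
$z(r_j(l))=\lim_n\xi(\sigma^n\tau^luw)$. We go through the alternatives of
Lemma~\ref{powers}(a). If $\sigma^2\tau=\sigma\tau^2$, then
$z(r_j(1))=\lim_n\xi(\tau^n\sigma uw)$ is $j$-stable. If
$\sigma^2\tau=\sigma\tau$, then $z(r_j(l))=\xi(\tau^l\sigma uw)$ is $j$-stable
for large $l$. If $\sigma\tau^2=\sigma\tau$, then $\tau$ fixes
$\sigma^n\tau uw$ for $n\ge1$, so $z(r_j(1))$ is $j$-stable.

Finally, suppose that $e=\sigma^p\tau^q$ is an idempotent outside $E_i$. Then
$eu$ is not $\sigma$-free, so $\sigma^2eu=\sigma eu$. Cancelling the unit
$\sigma e$ gives $\sigma eu=eu$. Hence $\tau^qeu=eu$, and the same argument
gives $\tau eu=eu$. So $\tau$ fixes $\sigma^n\tau^quw=euw$ for $n\ge p$, and
$R_j$ is again settled.

\smallskip
\noindent\emph{Step 3: synchronization.} Fix such $p,q$ for each unsettled
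ray. Let $V$ be a finite set containing $C$, $E_i$, the elements $r_j(l)$,
$l\le q$, of each unsettled ray, and an initial segment of each settled ray
$R_j$ on which $z$ takes a $j$-stable value. Choose $n_1\ge0$, larger than all
the numbers $n_0$, so that $z_n|_V=z|_V$ for $n\ge n_1$. Let $W$ contain $V$,
$W_0$ and the elements $(\sigma e)^{-k}$ for $e\in E_i$ and $0\le k\le L$,
where $L$ is large. Let $y$ be as in \eqref{local}.

We claim that for each $e\in E_i$, with $g=\sigma e$, there is
$n=n(e)\in[n_1,\infty]$ such that
\begin{equation}\label{front}
(g^{-k}y)|_V=(g^{-k}z_n)|_V\quad\text{for all }k\ge0.
\end{equation}
Let $R_h=\{g^nu:n\ge n_0\}$, $c=g^{n_0-1}u\in C$ and $a_k=y(g^{-k})$. For
$k\le L$ we have $a_k=z(g^{-k})=h$. If $a_k=h$, then $g^{-k}y$ agrees on $W$
with $g^{l}u\xi$ for some $l\ge n_0$, and so $a_{k+1}\in\{h,c\}$.

If $a_k=c$ for some $k$, then $k>L$ and $g^{-k}y=c\xi$ by (C). Therefore
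$ey=g^kc\xi=ez_n$ with $n=k+n_0-1\ge n_1$, and \eqref{front} follows. If
instead $a_k=h$ for all $k$, then the number $l$ above is always at least
$n_0+L$, since otherwise one of $a_{k+1},\ldots,a_{k+L}$ would be $c$. Now
$g^lu\xi\to ez=g^{-k}z$ as $l\to\infty$. So \eqref{front} holds with
$n=\infty$, provided $L$ was chosen large enough. This proves the claim.

The letters $z_n(g^{-k})$, $k\ge0$, determine $n\in[n_1,\infty]$, because the
first one different from $h$ occurs at $k=n-n_0+1$. Suppose $e,e'\in E_i$ and
$ee'=e'$. Evaluating \eqref{front} at $e'\in V$ gives
$y((\sigma e')^{-k})=z_{n(e)}((\sigma e')^{-k})$ for all $k$, whence
$n(e')=n(e)$. Thus any two adjacent vertices $e,e'$ satisfy
$n(e)=n(ee')=n(e')$. Since $E_i$ is connected, all the $n(e)$ have a common
value $n$. If $E_i$ is empty, put $n=\infty$.

\smallskip
\noindent\emph{Step 4: $y=z_n$.} The two configurations agree with $z$ on $V$,
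and hence on the settled rays by (A). Let $R_j$ be unsettled, with $\tau,w$
and $e=\sigma^p\tau^q$ as in Step~2, and let $l\ge q$. Write $l=qk+l'$ with
$0\le l'<q$, so that $e\tau^lw=g^{-pk}\tau^{l'}w$. Since
$z(\tau^qw)\in\xi(eM)$, we may apply (B) to both $y$ and $z_n$. Together with
\eqref{front}, this gives
$$
y(\tau^lw)=y(g^{-pk}\tau^{l'}w)=z_n(g^{-pk}\tau^{l'}w)=z_n(\tau^lw).
$$
Hence $y=z_n\in X$.
\end{proof}

We now pass to free products. The idea of colouring a free product one coset
at a time was used for groups by Doucha \cite{Do}.

\begin{lem}\label{free}
Let $M_1,\ldots,M_n$ be tame monoids in which $ab=1$ implies $ba=1$. Then
$M=M_1*\cdots*M_n$ is tame.
\end{lem}

\begin{proof}
Let $S_i$ be a finite generating set of $M_i$ and $S=\bigcup S_i$. Given $x$
and $F$, we may assume that $F$ consists of all products of at most $\ell$
generators. Put $\hat x(m)=(mx)|_F$. Let $G$ be the digraph on $\hat x(M)$ with
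an edge labeled $s$ from $\hat x(m)$ to $\hat x(sm)$, for all $m$ and $s\in S$.
Call $y:M\to G$ a \emph{graph map} if there is always an edge labeled $s$ from
$y(m)$ to $y(sm)$. In this case $y(m)(f)=y(fm)(1)$ for $f\in F$, by induction
on the length of $f$. So if also $y(1)=\hat x(1)$, then $x'(m)=y(m)(1)$
satisfies \eqref{close}. It remains to find such a $y$ of the form $\phi\xi$.

For each $i$ and each vertex $a=\hat x(w)$, apply the tameness of $M_i$ to
$m\mapsto\hat x(mw)$ and the set $S_i\cup\{1\}$. We obtain a model $\xi_{i,a}$
over $M_i$ and a map $\phi$ on its alphabet such that $\phi\xi_{i,a}$ is a
graph map on $M_i$ with value $a$ at $1$. Take these alphabets to be disjoint,
and say that the non-root letters of $\xi_{i,a}$ have \emph{type} $i$. Let $*$
be a new letter, of type $0$, with $\phi(*)=\hat x(1)$. Define $\xi$ on reduced
words by
$$
\xi(1)=*,\qquad \xi(mw)=\xi_{i,\phi\xi(w)}(m),
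$$
where $m\in M_i\setminus\{1\}$ and $w$ does not begin with a syllable from
$M_i$. Then $\phi\xi$ is a graph map. We must show that $O(\xi)$ is of finite
type.

Let $B=\xi(M)$. Let $\theta_i$ fix the letters of type $i$ and send any other
$b\in B$ to the root letter of $\xi_{i,\phi(b)}$. The disjoint union
$Z_i=\bigcup_aO(\xi_{i,a})$ is of finite type, as $M_i$ is finitely generated.
Hence so is
$$
Y=\{y\in B^M:\theta_i((wy)|_{M_i})\in Z_i\text{ for all $i$ and }w\in M\},
$$
and $\xi\in Y$. If $y\in Y$ and $y(w)$ is not of type $i$, then
$y(mw)=\xi_{i,\phi y(w)}(m)$ for $m\in M_i\setminus\{1\}$, and this letter has
type $i$. By iteration we get the following.
\begin{itemize}
\item[(D)] For $y\in Y$, the letter $y(w)$ determines $y(vw)$ for every
reduced word $v$ whose last syllable is not in the factor given by the type of
$y(w)$.
\end{itemize}

We show that each $y\in Y$ agrees with some $w\xi$ on any finite set $T\ni1$,
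by induction on the largest number of syllables of an element of $T$. The case
$T=\{1\}$ is clear. If $y(1)=*$, then $y=\xi$ by (D). So let $y(1)$ have type
$i$. Write the elements of $T$ as $vm$, where $m\in M_i$ and $v$ does not end
in $M_i$, and let $T_i$ be the set of these $m$. The configuration
$\theta_i(y|_{M_i})$ agrees on $T_i$ with some $m'\xi_{i,a}$.

Suppose first that $y(m)$ has type $i$ for all $m\in T_i$. Since $y(1)\in B$,
there is a word $w'$, not beginning in $M_i$, with $\phi\xi(w')=a$. Then
$m'w'\xi$ agrees with $y$ on $T_i$, and hence on $T$ by (D).

Otherwise $y(m_0)$ is not of type $i$ for some $m_0\in T_i$. Then $m_0\neq1$
and $m_0m'=1$, so $m_0$ is a unit. By induction, some $w'\xi$ agrees with
$m_0y$ at $1$ and at all the words $v$ above with $vm_0\in T$. Put
$w=m_0^{-1}w'$. Then $w\xi$ and $y$ agree at $m_0$ and at these elements
$vm_0$. Consequently they agree on $M_im_0=M_i$, and their letters on
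$M_i\setminus\{m_0\}$ have type $i$. By (D) they agree on the rest of $T$.
Thus $Y=O(\xi)$.
\end{proof}

We can now state the result of this section.

\begin{thm}\label{approx}
Let $M$ be a free product of finitely many monoids, each of which is either
finite, or finitely generated, commutative, balanced and unbranched. Then $M$
is tame.
\end{thm}

\begin{proof}
The commutative factors are tame by Lemmas~\ref{pump} and~\ref{model}. In
finite monoids and in commutative monoids, $ab=1$ implies $ba=1$. So
Lemma~\ref{free} applies.
\end{proof}

\section{Conjugacy Relation}

In this section $M$ is any countable monoid. For groups, the criterion below
is due to Doucha \cite{Do}, and the description of the class as a Fra\"iss\'e
limit is in \cite{DMT}. We include proofs because our maps need not be
invertible.

A \emph{colouring} is a continuous map $c$ from $K$ to an alphabet. Its
\emph{mesh} is the largest diameter of a fiber. For $\alpha\in\Act(M)$, the
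\emph{itinerary} of $\kappa\in K$ is the configuration $m\mapsto
c(\alpha_m\kappa)$. The itineraries form a subshift $X(\alpha,c)$. For finite
$F$, the set $X(\alpha,c)|_F$ is a locally constant function of $\alpha$.

\begin{lem}\label{basic}
Let $U$ be a neighborhood of $\alpha\in\Act(M)$ and let $c:K\to A$ be a
colouring.
\begin{itemize}
\item[(a)] If $c$ has small enough mesh, there is a finite $F\ni1$ such that
$X(\beta,c)|_F=X(\alpha,c)|_F$ implies $\beta\in U$.
\item[(b)] If $Y\subset B^M$ is a subshift, $\phi:B\to A$ and
$\{\phi y(1):y\in Y\}=c(K)$, then $Y=X(\beta,d)$ for some action $\beta$ and
some colouring $d$ with $\phi d=c$.
\item[(c)] If moreover $\phi(Y)=X(\alpha,c)$, then we may take $\beta\in U$.
\item[(d)] Every conjugacy class of $\Act(M)$ is meager or comeager.
\end{itemize}
\end{lem}

\begin{proof}
(a) For each $\kappa$ there is $\kappa'$ with
$c(\beta_m\kappa)=c(\alpha_m\kappa')$ for all $m\in F$, including $m=1$. Now
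use the uniform continuity of the finitely many maps $\alpha_m$ which define a
basic neighborhood inside $U$.

(b) Let $M$ act on $Y\times K$, trivially on $K$. Transport this action and
the colouring $(y,\kappa)\mapsto y(1)$ by a homeomorphism which maps
$\{y:\phi y(1)=a\}\times K$ onto $c^{-1}(a)$ for each $a$.

(c) Suppose $\pi:Z\to K$ is a factor map from a compact metrizable
zero-dimensional system onto $\alpha$. Take a fine clopen partition of $K$
refining the fibers of $c$, and a homeomorphism $Z\times K\to K$ which maps
$\pi^{-1}(P)\times K$ onto $P$ for each piece $P$. By uniform continuity, the
transported action lies in $U$. Apply this to the set $Z$ of all
$(\kappa,y)\in K\times Y$ such that $\kappa$ has itinerary $\phi y$, which
projects onto both $K$ and $Y$.

(d) By the argument in (c), the product of two actions has conjugates
arbitrarily close to each of them. So $\HK$ acts topologically transitively on
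$\Act(M)$. Classes are analytic, and the zero-one law \cite[8.46]{Ke} applies.
\end{proof}

Following \cite{Do}, we call a subshift $X\subset A^M$ \emph{projectively
isolated} if there are a subshift $Y\subset B^M$, a finite $W\ni1$ and a map
$\phi:B\to A$ such that $\phi(Y')=X$ for every subshift $Y'$ with
$Y'|_W=Y|_W$. We may assume $Y=Y^{[W]}$, and we then call $(Y,W,\phi)$ a
\emph{witness}. Up to renaming letters, there are countably many such $X$. The
following observation is immediate.
\begin{itemize}
\item[(I)] Suppose $X=O(x_1)\cup\dots\cup O(x_r)$ is the letterwise image of a
subshift of finite type, and each $x_i$ is determined within $X$ by its letter
at $1$. Then $X$ is projectively isolated.
\end{itemize}
A family $\F$ of projectively isolated subshifts is \emph{sufficient} if for
every subshift $X$ and finite $F$ there are $Y\in\F$ and $\phi$ with
$\phi(Y)|_F=X|_F$.

\begin{thm}\label{criterion}
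{\rm (a)} If $\F$ is sufficient, then the actions $\alpha$ with the following
two properties form a comeager conjugacy class.
\begin{itemize}
\item[(R1)] There are colourings $c$ of arbitrarily small mesh with
$X(\alpha,c)\in\F$.
\item[(R2)] Whenever $Y\in\F$ and $\phi(Y)=X(\alpha,c)$, there is a colouring
$d$ with $\phi d=c$ and $X(\alpha,d)=Y$.
\end{itemize}
{\rm (b)} If $M$ has a generic action, then for every subshift $X$ and finite
$F$ there is a projectively isolated $X'$ with $X'|_F=X|_F$.
\end{thm}

\begin{proof}
(a) Let $U$ be open and $\alpha\in U$. Take $c$ and $F$ as in
Lemma~\ref{basic}(a), with mesh less than a given $\epsilon$. Choose $Y\in\F$
and $\phi$ with $\phi(Y)|_F=X(\alpha,c)|_F$, and a witness $(Y_0,W,\psi)$ for
$Y$. By Lemma~\ref{basic}(b), $Y_0=X(\beta,d)$ with $\phi\psi d=c$. Then
$\beta\in U$, and $X(\beta',\psi d)=Y$ for all $\beta'$ near $\beta$. Hence
(R1) holds on a comeager set.

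Now fix one of the countably many triples $(c,Y,\phi)$ in (R2). The condition
$X(\alpha,c)\ne\phi(Y)$ is open. If it fails at $\alpha$, then
Lemma~\ref{basic}(c), applied to $Y_0$ and $\phi\psi$, gives as before a
nonempty open subset of $U$ on which the required colouring exists. Hence (R2)
holds on a comeager set.

Both properties are invariant under conjugation. Let $\alpha$ and $\beta$ have
them. Starting with constant colourings, apply alternately (R1) to one action
and (R2) to the other. We get colourings $c_n,d_n$ with meshes tending to $0$
and maps $\phi_n$ such that
$$
X(\alpha,c_n)=X(\beta,d_n),\qquad \phi_nc_{n+1}=c_n,\qquad\phi_nd_{n+1}=d_n.
$$
So there is $h\in\HK$ with $d_nh=c_n$ for all $n$. Given $\kappa$ and $m$,
choose $\kappa_n$ with $d_n(\kappa_n)=c_n(\kappa)$ and
$d_n(\beta_m\kappa_n)=c_n(\alpha_m\kappa)$. Then $\kappa_n\to h\kappa$ and
$\beta_m\kappa_n\to h\alpha_m\kappa$. Thus $\beta_mh=h\alpha_m$.

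(b) By Lemma~\ref{basic}(b) there is $c$ for which the open set
$U=\{\beta:X(\beta,c)|_F=X|_F\}$ is nonempty. The function $X(\cdot,c)$ has
closed level sets, and it takes countably many values on a conjugacy class. By
Baire's theorem it has a constant value $X'$ near some $\alpha\in U$. Apply
Lemma~\ref{basic}(a) to this neighborhood, obtaining a colouring $c'$ with
$c=\phi c'$ and a finite $W\ni1$. By Lemma~\ref{basic}(b), every subshift $Y'$
with $Y'|_W=X(\alpha,c')|_W$ has the form $X(\beta,c')$. Then $\beta$ lies in
the neighborhood, and so $\phi(Y')=X'$.
\end{proof}

\section{Two Obstructions}

Our first obstruction comes from computability, which was brought into this
subject by Hochman \cite{Ho}. The following lemma and its proof are due to
Carrasco-Vargas \cite{CV} in the case of groups. A configuration is
\emph{computable} if it is computable as a function of words in the
generators.

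\begin{lem}\label{computable}
If $M$ is finitely presented and $X$ is projectively isolated, then the
computable points are dense in $X$.
\end{lem}

\begin{proof}
Let $(Y,W,\phi)$ be a witness, and let $\pi$ assign letters to finitely many
words. Let $Y_\pi$ be the set of $y\in Y$ such that no $\phi(my)$ extends
$\pi$. No point of $X$ extends $\pi$ exactly when no $\phi y$ with $y\in Y$
does. Some point of $X$ extends $\pi$ exactly when $Y_\pi$ omits one of the
finitely many patterns in $Y|_W$. Each condition asserts that an effectively
enumerable list of finite constraints, out of finitely many such lists, has no
solution. By compactness both are semidecidable. So we can decide whether
$\pi$ extends to a point of $X$, and then compute such a point one word at a
time.
\end{proof}

We shall run a machine from a marked origin, as in the tilings of Hanf
\cite{Ha} and Robinson \cite{Ro}. An unbalanced monoid need not contain a
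plane. However, it lets us carry information from $s^{qn}$ to $s^{pn}$ with
$p>q$, and this is enough to maintain a queue.

\begin{thm}\label{unbalanced}
If a finitely presented monoid $M$ contains a finitely generated commutative
submonoid $N$ which is not balanced, then $M$ has no generic action.
\end{thm}

\begin{proof}
There are generators $s=s_0,s_1,\ldots,s_k=s$ of $N$ and characters $\chi_j$
of $N$, positive and finite at $s_{j-1}$ and $s_j$, such that
$$
\prod_{j=1}^k\frac{\chi_j(s_{j-1})}{\chi_j(s_j)}\neq1.
$$
For otherwise we could define $v$ by multiplying such ratios along paths. By
reversing and repeating the cycle, we make the product at least $2$. Choose
positive powers $t_j$ of $s_j$ and rescale the characters so that
$\chi_j(t_{j-1})=\chi_j(t_j)=1$. Then $t_0=s^q$ and $t_k=s^p$ with $p\ge2q$.

Fix a nondeterministic finite-state machine with a queue, initially nonempty,
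in which each transition removes one letter from the front and appends one or
two letters at the back. We require that it have an infinite run but no
computable infinite run. To obtain one, take a Turing machine which guesses a
path through an infinite computable binary tree with no computable infinite
path, and which gets stuck on leaving the tree. Simulate it in the usual way,
by cycling the tape through the queue.

Let $\Gamma$ be the queue alphabet together with a padding letter $\#$. Pad
the initial word to a length $L\ge q$. A \emph{round} consists of an
\emph{input} in $\Gamma^q$, a starting state, and a sequence of consecutive
transitions which reads the letters of the input other than $\#$. Its
\emph{output} is the word appended by these transitions, padded to length $p$.
Let $\Delta$ be the finite set of rounds.

Consider configurations consisting of sets $P,P_0,\ldots,P_k\subset M$ and
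maps $f_1,\ldots,f_k:M\to\Delta$ and $h:M\to\Gamma$. We impose the following
local rules, for all $m\in M$.
\begin{itemize}
\item For $0\le j\le k$, we have $t_jP\subset P$ and $t_jP_j\subset P_j$.
\item If $m\in P$, then $f_j(t_{j-1}m)=f_j(t_jm)$ for $1\le j\le k$.
\item If $m\in P_j$ and $0<j<k$, then $f_j(m)=f_{j+1}(m)$.
\item If $m\in P_0$, then $f_1(m)$ has input $h(m)h(sm)\cdots h(s^{q-1}m)$,
and it ends in the state in which $f_1(t_0m)$ starts.
\item If $m\in P_k$, then $f_k(m)$ has output $h(s^Lm)\cdots h(s^{L+p-1}m)$.
\end{itemize}
Such a configuration is \emph{seeded} if $1$ lies in $P$ and in all the $P_j$,
the round $f_1(1)$ starts in the initial state, and $h(1)\cdots h(s^{L-1})$ is
the padded initial word.

In a seeded configuration, the first three rules give
$f_1(s^{qn})=f_k(s^{pn})$. Call this round $\delta_n$. The infinite word
$h(1)h(s)h(s^2)\cdots$ is the concatenation of the inputs of the $\delta_n$.
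It is also the initial word followed by their outputs. Since $qn+q\le L+pn$,
each round reads only letters written earlier. So the transitions of
$\delta_0,\delta_1,\ldots$ form a run. This run is infinite, because the queue
never empties and every letter written is eventually read. Hence no seeded
configuration is computable.

Conversely, an infinite run determines recursively such a word and such rounds
$\delta_n$. Write the word along the powers of $s$, which are distinct. Let
$P=N$ and $P_j=\{t_j^n:n\geq0\}$. Put $f_j(m)=\delta_{\chi_j(m)}$ if $m\in N$
and $\chi_j(m)\in\N$, and $f_j(m)=\delta_0$ otherwise. This is a seeded
configuration $x$.

For large $F$, every subshift $X'$ with $X'|_F=O(x)|_F$ obeys the rules, and
its seeded points form a nonempty open subset. By Lemma~\ref{computable}, $X'$
is not projectively isolated. Now apply Theorem~\ref{criterion}(b).
\end{proof}

The second obstruction does not occur for groups. Two markers travel in step
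along two lines, and no local rule is able to keep them in step.

\begin{thm}\label{branched}
If a finitely generated commutative monoid $M$ is balanced but not unbranched,
then $M$ has no generic action.
\end{thm}

\begin{proof}
Let $s\in S$ and $u\in M$ be such that $E(s,u)$ splits into nonempty sets
$E_1,E_2$ with no edge between them. Choose $e_i\in E_i$ and put $g_i=se_i$.
Fix a ray decomposition. The set
$$
\Omega=\{m:mu\text{ is $s$-free}\}
$$
is closed under taking divisors and under multiplication by $s$.

Consider pairs $x=(x_1,x_2)$ of maps $M\to\{0,1\}$ which obey the local rules
$x_i(e_im)\le x_i(g_im)$. The sequence $(x_i(g_i^k))_{k\in\Z}$ is then
nondecreasing. If it is not constant, let $k_i(x)$ be the first index at which
it equals $1$. The \emph{offset} of $x$ is $k_2(x)-k_1(x)$, when both terms
are defined. It is a locally constant function on an open set.

Let $x_i^0$ be the indicator function of $\{g_i^ku:k\ge0\}$. Then $x^0$ obeys
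the rules and $k_1(ux^0)=k_2(ux^0)=0$. Suppose that $M$ has a generic action.
By Theorem~\ref{criterion}(b), there is a projectively isolated $X$ which
obeys the rules and contains a point $x^1$ with $k_1(ux^1)=k_2(ux^1)=0$. Let
$(Y,W,\phi)$ be a witness. We reach a contradiction in three steps.

\smallskip
\noindent\emph{Step 1: the offsets in $X$ are bounded.} Finitely many points
of $Y$ exhibit all the patterns in $Y|_W$, so $X$ is a finite union of sets
$O(x)$. It therefore suffices to bound the offsets of the points $\tau^nwx$,
for a fixed $x$ and a fixed ray $(\tau^nw)$. We may assume that infinitely
many of these offsets are defined. For such $n$ the element $\tau^nwe_1$ is
$s$-free, as a nonconstant monotone sequence is not periodic. Hence all powers
of $\tau$ are $s$-free. By Lemma~\ref{powers} there is a nontrivial relation
$s^a\tau^b=s^{a'}\tau^{b'}$, and now necessarily $b\ne b'$, say $b<b'$. Then
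$$
\tau^{n+b'-b}e_i=g_i^{a-a'}\tau^n\qquad(n\ge b,\ i=1,2).
$$
Replacing $n$ by $n+b'-b$ thus changes $k_1$ and $k_2$ by the same amount. So
the offset is eventually periodic in $n$.

\smallskip
\noindent\emph{Step 2: separating the two lines.} For each $j$ there is at
most one idempotent of the form $s^a\sigma_j^b$ with $a,b\ge1$. We denote it
by $e(j)$ when it exists. We need the following fact.
\begin{itemize}
\item[($*$)] If $m\in\Omega$ is fixed by some $e\in E_i$ and by some
$s^a\sigma_j^b$ with $a,b\ge1$, then $e(j)$ exists and belongs to $E_i$.
\end{itemize}
Indeed, $s$ and $\sigma_j$ generate an action of $\Z^2$ on the set of elements
fixed by $s^a\sigma_j^b$. The stabilizer of $m$ meets $\Z\times\{0\}$
trivially, so it is cyclic. It contains $(a,b)$ and the nonzero group
$\Lambda(s,\sigma_j)$. Thus $\Lambda(s,\sigma_j)$ contains a positive multiple
of $(a,b)$, and some power of $s^a\sigma_j^b$ is idempotent. This power is
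$e(j)$. Both $e(j)$ and $e\,e(j)$ fix $m$, so they lie in $\Omega$. Hence
$e(j)$ is a vertex adjacent or equal to $e$, which proves ($*$).

Let $D$ be the union of the rays $R_j\subset\Omega$ with $e(j)\in E_1$. The
elements $g_i^{-k}$ are distinct and lie in $\Omega$. A ray $R_j$ which
contains infinitely many of them is contained in $\Omega$. It contains
elements $m=g_i^{-k}$ and $\sigma_j^bm=g_i^{-k-a}$ with $a,b\ge1$, so
$e(j)\in E_i$ by ($*$). Therefore there is $k_0$ such that
\begin{equation}\label{ends}
g_1^{-k}\in D\quad\text{and}\quad g_2^{-k}\notin D\qquad(k\ge k_0).
\end{equation}

Next suppose that $tr_j(n)=r_l(n+d)$ for large $n$, where $R_l\subset\Omega$.
Then $R_j\subset\Omega$. For $m=tr_j(n)$ with $n$ large and for all $a,b$, we
have $s^a\sigma_j^bm=s^a\sigma_l^bm\in\Omega$. If one of $s^a\sigma_j^b$ and
$s^a\sigma_l^b$ is an idempotent $e\in E_1$, then the other one fixes
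$em\in\Omega$. By ($*$), $R_j\subset D$ if and only if $R_l\subset D$. A ray
which is not contained in $\Omega$ meets it in a finite set. So
Lemma~\ref{rays} yields a finite set $Q$ such that, for every $m\in M$,
\begin{equation}\label{cut}
(Wm\cap\Omega)\setminus Q\ \text{ is contained in $D$ or is disjoint from }D.
\end{equation}

\smallskip
\noindent\emph{Step 3: the offsets in $X$ are unbounded.} Take $y\in Y$ with
$\phi y=x^1$ and put $y_n=s^nuy$, so that $k_i(\phi y_n)=-n$. By
Lemma~\ref{powers}(b), the $y_n$ agree outside $\Omega$ as $n$ ranges over the
positive multiples of a suitable integer. Infinitely many of these also agree
on $Q$. Choose two such indices $n'>n\ge k_0$. Let $y'$ equal $y_{n'}$ on $D$
and $y_n$ elsewhere. By \eqref{cut}, on each set $Wm$ the configuration $y'$
coincides with $y_n$ or with $y_{n'}$. Thus $y'\in Y^{[W]}=Y$. By
\eqref{ends}, $k_1(\phi y')=-n'$ and $k_2(\phi y')=-n$. The offset $n'-n$ can
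be made arbitrarily large.
\end{proof}

\section{Generics and Applications to Dynamics}

By a \emph{sum of models} we mean a subshift $O(\xi_1)\cup\dots\cup O(\xi_r)$,
where the $\xi_i$ are models on disjoint alphabets. Here is the main theorem,
together with a description of the comeager class.

\begin{thm}\label{main}
Let $M=M_1*\cdots*M_n$, where each $M_i$ is a finite monoid or a finitely
generated commutative monoid, and let $\F$ be the family of sums of models
over $M$. If all the commutative factors are balanced and unbranched, then the
actions satisfying {\rm (R1)} and {\rm (R2)} form a comeager conjugacy class
of $\Act(M)$. Otherwise, every conjugacy class is meager.
\end{thm}

\begin{proof}
Since $M$ is finitely generated, a sum of models is of finite type. It is
projectively isolated by (I). In the first case $M$ is tame, by
Theorem~\ref{approx}. Applying tameness to one point for each pattern in
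$X|_F$, we see that $\F$ is sufficient. So Theorem~\ref{criterion}(a) applies.

Conversely, suppose that some class is nonmeager, and hence comeager by
Lemma~\ref{basic}(d). We have $\Act(M)=\prod_i\Act(M_i)$, and by the
Kuratowski--Ulam theorem the class projects onto a comeager class of each
$\Act(M_i)$. Finitely generated commutative monoids are finitely presented
\cite{Re}. So the commutative factors are balanced by
Theorem~\ref{unbalanced}, and then unbranched by Theorem~\ref{branched}.
\end{proof}

Let us record some special cases.

\begin{cor}
{\rm (a)} The space $\CK^m\times\HK^n$ has a comeager diagonal conjugacy
class. If we require any nonempty set of pairs of distinct coordinates to
commute, then every class is meager in the resulting subspace.

{\rm (b)} A commutative monoid on two generators has a generic action if and
only if it is not isomorphic to $\N^2$.

{\rm (c)} The additive monoids
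$$
\langle(1,1,\infty),(\infty,1,1),(2,\infty,1)\rangle\quad\text{and}\quad
\langle(1,1),(-1,\infty),(\infty,-1)\rangle
$$
have linear growth and no generic action. The first is not balanced. The
second is balanced but not unbranched.
\end{cor}

\begin{proof}
We begin with (b). Clearly $\N^2$ is not balanced. If the two generators
satisfy a nontrivial relation, then all characters which are positive and
finite on both give the same ratio, so the monoid is balanced. If $e\in
E(s,u)$, then the group of units of $eM$ is infinite. As a monoid it is
generated by the elements $te$, where $t$ is a generator dividing $e$. A group
generated as a monoid by one element is finite. So both generators divide $e$,
and $E(s,u)$ has at most one vertex.

The first assertion of (a) concerns a free product of copies of $\N$ and $\Z$.
The second concerns a finitely presented monoid containing $\N^2$, to which
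Theorem~\ref{unbalanced} and Lemma~\ref{basic}(d) apply.

In (c), a sum involving two different generators has at most one finite
coordinate, which gives linear growth. In the first monoid the coordinates are
characters. They would force the values $v_1,v_2,v_3$ of $v$ to satisfy
$v_3=2v_1$ and $v_1=v_2=v_3$. In the second monoid the sum of two different
generators is idempotent, so no character is positive and finite on both. For
$s=(1,1)$ and $u=(0,0)$, the graph $E(s,u)$ consists of the nonadjacent
vertices $(0,\infty)$ and $(\infty,0)$.
\end{proof}

Markov \cite{Ma} proved that an isomorphism invariant property of finitely
presented monoids is undecidable if some such monoid has it and some such
monoid embeds in none that has it. By Theorem~\ref{unbalanced} with $N=\N^2$,
no algorithm decides whether an arbitrary finite presentation defines a monoid
with a generic action.

We turn to dynamics. An action $\alpha$ has the \emph{shadowing property} if
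for every $\epsilon>0$ there is $\delta>0$ with the following property.
Whenever $(\kappa_m)_{m\in M}$ is a family such that $\alpha_s\kappa_m$ is
$\delta$-close to $\kappa_{sm}$ for all $m$ and all generators $s$, there is
$\kappa$ such that $\alpha_m\kappa$ is $\epsilon$-close to $\kappa_m$ for all
$m$. It was shown in \cite{BD} that the generic continuous map is
equicontinuous and that the generic homeomorphism is not. Part (c) below
explains this difference.

\begin{thm}
Let $M$ be as in Theorem~\ref{approx}, and let $\alpha$ belong to the comeager
conjugacy class. Then:
\begin{itemize}
\item[(a)] $\alpha$ has the shadowing property.
\item[(b)] $\alpha$ is equicontinuous at each point of a dense $G_\delta$ set.
\item[(c)] $\alpha$ is equicontinuous if and only if no subsemigroup of $M$ is
isomorphic to $\Z$.
\end{itemize}
\end{thm}

\begin{proof}
By (R1), take $c$ of mesh $<\epsilon$ with $X=X(\alpha,c)\in\F$, and take
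$F\ni1$ with $X=X^{[F]}$.

(a) For small $\delta$ we have $c(\kappa_{fm})=c(\alpha_f\kappa_m)$ for all
$f\in F$. So $m\mapsto c(\kappa_m)$ lies in $X^{[F]}$ and is an itinerary.

(b) For each $a\in c(K)$, tameness gives a model $\xi$ with $\phi\xi\in X$ and
$\phi\xi(1)=a$. Apply (R2) to the map from the disjoint union of $X$ and
$O(\xi)$ onto $X$. The points which receive the root letter of $\xi$ form a
nonempty open subset of $c^{-1}(a)$, and they all have the same itinerary.
Hence, for each $\epsilon$, the open sets whose images all have diameter
$<\epsilon$ have dense union.

(c) The action is equicontinuous exactly when all the subshifts $X(\alpha,c)$
are finite. Suppose that $\{g^k:k\in\Z\}$ is a copy of $\Z$ with identity $e$.
The indicator function $x$ of $\{g^k:k\ge0\}$ satisfies $x(em)\le x(gm)$ for
all $m$. So every subshift with the same patterns as $O(x)$ on
$\{g^{-1},e,g\}$ contains a point which agrees with $x$ on all the $g^k$, and
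is infinite. Thus some $Y\in\F$ is infinite. By (R2), applied to a constant
colouring, $Y=X(\alpha,d)$ for some $d$.

Suppose now that there is no copy of $\Z$. Then the graphs $E_i$ in the proof
of Lemma~\ref{model} are empty, all rays are settled, and $z_n=z_\infty$ for
large $n$. So the models constructed for the factors have finite orbits. At
most one factor has nontrivial units, and its group of units is finite. In the
proof of Lemma~\ref{free}, if $w$ begins with a nonunit of $M_i$, then $w\xi$
is determined by its restriction to $M_i$, by (D). This restriction lies in
the finite set $Z_i$. Every other word is a unit, or a unit times such a word.
So $M\xi$ is finite. Hence the finite members of $\F$ form a sufficient
family. As there is only one comeager class, $\alpha$ satisfies (R1) for this
family, and so it is equicontinuous.
\end{proof}

\section{The Case of Infinitely Generated Monoids}

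An abelian group which is not finitely generated never has a generic action
\cite{Do}, \cite{DMT}. In view of this and of Theorem~\ref{unbalanced}, one
might expect that no commutative monoid containing $\N^2$ has one. We show
that this fails in the strongest way.

\begin{thm}
Every countable commutative monoid $N$ embeds in a countable commutative
monoid $M$ which has a generic action.
\end{thm}

\begin{proof}
We adjoin to $N$ a new zero $0$ and countably many commuting \emph{symbols},
divided into \emph{blocks} $1,2,\ldots$ Block $k$ consists of four
\emph{ports} $\pi_{k,1},\ldots,\pi_{k,4}$, of \emph{variables}, and of
\emph{gates}. A \emph{monomial} is $0$ or an element of $N$ times a product of
symbols. It is \emph{reduced} if it has at most one factor from each block.
Each gate $g$ of block $k$ has four \emph{terminals} $\theta_i(g)$. Each
terminal is $0$ or a reduced monomial $pV$, where $V$ is a variable of block
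$k$. The relations of $M$ are
$$
\pi_{k,i}\,g=\theta_i(g),
$$
and every other product of two symbols of the same block equals $0$.

The symbols will be created in stages $1,2,\ldots$, each of which is a
sequence of steps. The terminals of a gate will involve only symbols created
before it. So rewriting the relations from left to right terminates. Two
rewritings of disjoint pairs of symbols commute. Two rewritings of distinct
overlapping pairs involve three symbols of one block, and both can be
continued to $0$. By Newman's lemma, the elements of $M$ are exactly the
reduced monomials. In particular $N$ embeds in $M$. Let $M_k$ be the submonoid
of reduced monomials in the symbols of stage at most $k$. It depends only on
the first $k$ stages.

At stage $k$ we are given a subshift $X_k\subset A^{M_{k-1}}$, to be specified
later. First we create the ports of block $k$, and one variable $V$ for each
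clopen set $V\subset X_k$ which contains no constant configuration. For
$p\in M_{k-1}$, let the monomial $pV$ represent the set $\{x\in X_k:px\in
V\}$, and let $0$ represent the empty set. Next we create a gate of block $k$
for each quadruple of such terminals whose sets satisfy
$\theta_1\cap\theta_2\subset\theta_3\cup\theta_4$. Finally, whenever a symbol
$q$ is created during stage $k$, we create at the next step an \emph{erasing
gate} of block $j$ with terminals $qV,qV,0,0$. We do this for each $j\le k$
other than the block of $q$ and each variable $V$ of block $j$.

Every nonzero terminal of a gate contains a symbol of the same stage as the
gate. Therefore, sending all symbols of stage greater than $k$ to $0$ defines
a retraction $\rho_k:M\to M_k$.

Fix $k$, and write $\rho=\rho_{k-1}$ and $\pi_i=\pi_{k,i}$. For distinct
$\lambda,\mu\in A$, let $V_{\lambda\mu}$ be the variable
$\{x\in X_k:x(1)=\lambda,\ x(0)=\mu\}$. Let $Y$ be the set of pairs of maps
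$c:M\to A$ and $b:M\to\{0,1\}$ such that, for all $m\in M$:
\begin{itemize}
\item[(i)] $b(0)=0$ and $c(0)\in\{x(0):x\in X_k\}$;
\item[(ii)] $b(V_{\lambda\mu}m)=1$ if and only if $c(m)=\lambda$ and
$c(0)=\mu$;
\item[(iii)] if $b(\pi_1m)=b(\pi_2m)=1$, then $b(\pi_3m)=1$ or $b(\pi_4m)=1$.
\end{itemize}
Since $0=0m$, these are finitely many local rules. We claim that the first
coordinates of the points of $Y$ are exactly the configurations $x\circ\rho$
with $x\in X_k$.

Given $x\in X_k$, put $c=x\circ\rho$. For a reduced monomial $mV$, with $V$ a
variable of block $k$, put $b(mV)=1$ exactly when $\rho(m)x\in V$. Put $b=0$
elsewhere. The formula for $b(mV)$ then holds for all $m\in M$, because
$\rho(m)x$ is constant when $m$ is $0$ or involves block $k$. So (i) and (ii)
hold. The premise of (iii) can hold only if $m=gm'$ for a gate $g$ of block
$k$. For an erasing gate it fails, since $\rho(q)=0$. For any other gate,
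(iii) is the defining inclusion applied to the point $\rho(m')x$.

Conversely, let $(c,b)\in Y$. If $q$ is a symbol of stage at least $k$ and $V$
is a variable of block $k$, then $b(Vqm)=0$ for all $m$. Indeed, either $Vq=0$
or an erasing gate applies. By (ii), $c(qm)=c(0)$, and so $c=c\circ\rho$. Now
apply (iii) to the other gates. It shows that $b(pV)$ depends only on the set
represented by $pV$, and that $b$ preserves the empty set, finite
intersections and finite unions of such sets. If $b$ vanishes on all of them,
then $c$ is constant by (ii). By (i), its restriction to $M_{k-1}$ is a point
$0x\in X_k$. Otherwise, by compactness, there is a nonconstant $x\in X_k$ such
that $b(pV)=1$ exactly when $px\in V$. Then (ii) gives first $c(0)=x(0)$, and
then $c(p)=x(p)$ for all $p\in M_{k-1}$. This proves the claim.

It remains to choose the $X_k$. There are countably many triples $(j,F,L)$ in
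which $F\subset M_j$ is finite and $L=X|_F$ for some subshift $X$ over $M_j$.
We treat each of them at some stage $k>j$. Choose $x_1,\ldots,x_r\in X$ whose
restrictions to $F$ exhaust $L$. Let $\tilde x_i$ be the configuration on
$M_{k-1}$ with first coordinate $x_i\circ\rho_j$, and with second coordinate
$i$ at $1$ and $0$ elsewhere. Put $X_k=\bigcup_iO(\tilde x_i)$. By the claim
and (I), the subshift $\{x\circ\rho_{k-1}:x\in X_k\}$ over $M$ is projectively
isolated. The patterns of its first coordinate on $F$ are exactly those in
$L$. Every finite subset of $M$ lies in some $M_j$, and every subshift over
$M$ restricts to a subshift over $M_j$. So we have produced a sufficient
family, and Theorem~\ref{criterion}(a) applies.
\end{proof}

\end{document}
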